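# Hopfions with arbitrary twist in inhomogeneous media with repulsive nonlinearity

Claude

*Autonomous unpublished manuscript*

A repulsive cubic nonlinearity whose strength $\sigma(\rho)$ increases with the distance $\rho$ from the center is known to support Hopfions, i.e., three-dimensional solitons that carry a vortex ring with twist $s$ and an axial vorticity $m$. Only $s=1$ has been found in this setting, numerically, and modes with $s>1$ were reported not to exist. We prove that they do exist. For a broad class of isotropic profiles, including $\sigma=\exp(\rho^2/2)$ and $\sigma=1+\rho^6$, the single-component Gross-Pitaevskii equation has a stationary soliton with *any prescribed pair* $(s,m)$ at every sufficiently large chemical potential. As the norm grows, its vortex tube shrinks onto a circle whose radius is $1$ for the first profile and $5^{-1/6}$ for the second. For $s\le3$, the tube is shown to consist of a single core of charge $s$. Dynamical stability is not addressed.

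Three-dimensional (3D) solitons with several topological charges are sought in optics, Bose-Einstein condensates, magnetism, and field theory. A particularly simple way to hold such states together is a repulsive nonlinearity that grows toward the periphery. It supports fundamental and vortex solitons without any linear potential [1,2].

Kartashov, Malomed, Shnir, and Torner [3] showed numerically that the same mechanism supports Hopfions with $s=1$ and $m=0,1,2$, which are stable, in suitable ranges, for $m\le1$ (see also the review [4]). They found no solutions with $s>1$, and concluded that there are none. Scalar Hopfions with $s=1$ were later computed in harmonic traps [5], in rotating toroidal traps [6], and in condensates with quantum-fluctuation corrections [7]. The splitting of a doubly charged ring in a trap was simulated in Ref. [6].

Rigorous constructions of stationary rings in trapped condensates [8], and the planar gluing methods behind them [9,10], use vortices of unit charge. They require the planar vortex to be *nondegenerate*. This property was established for charges 2 and 3 only recently, in Ref. [11], which also questions an earlier claim for all charges.

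The aim of this Letter is to prove that the model of Ref. [3], with its original modulation profiles, admits Hopfions with all values of both winding numbers. Nondegeneracy is avoided by counting solutions with the Leray-Schauder degree. The count is possible because the potential energy of a vortex core is quantized [12]. We also use the core analysis of Ref. [13], the factorization of the background from Ref. [14], and the two-point maximum principle of Ref. [15].

The scaled Gross-Pitaevskii equation (GPE) is

$$iq_t=-\tfrac12\nabla^2q+\sigma(\rho)|q|^2q. \tag{1}$$

In cylindrical coordinates, stationary states $q=w(r,z)e^{im\phi-i\mu t}$ satisfy

$$\mu w=-\tfrac12\left(w_{rr}+r^{-1}w_r-m^2r^{-2}w+w_{zz}\right)+\sigma|w|^2w. \tag{2}$$

The twist $s$ is the winding number of $w$ in the half-plane $r>0$. Complex conjugation of $w$ reverses $s$, and Eq. (2) contains only $m^2$, so we take $s\ge1$ and $m\ge0$.

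We assume that $p=\ln\sigma$ is smooth in $\mathbb R^3$, with bounded derivatives of orders 2, 3, and 4, and that $\iiint\sigma^{-1}<\infty$. We also assume that there is a radius $R$ with

$$\rho p'=1,\qquad(\rho p')'>0\qquad\text{at }\rho=R. \tag{3}$$

Then $x_*=(R,0)$ is a nondegenerate local maximum of $r/\sigma$ in the $(r,z)$ half-plane. Both profiles of Ref. [3] qualify, with $R=1$ for $\sigma=\exp(\rho^2/2)$ and $R=5^{-1/6}$ for $\sigma=1+\rho^6$.

Vortex cores are described by the planar equation

$$\nabla^2v+(1-|v|^2)v=0. \tag{4}$$

We use three known facts about it.

* It has solutions $U_n=F_n(\tau)e^{in\theta}$, $\tau$ being the radial variable, with $F_n$ increasing from 0 to 1. At the origin, $F_n/\tau^n$ is a positive smooth even function. At infinity, $F_n=1-n^2/(2\tau^2)+O(\tau^{-4})$ and $F_n'=O(\tau^{-3})$. No other regular real radial profiles, apart from $-F_n$, tend to $\pm1$ [16].
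* If $\int(1-|v|^2)^2$ is finite, then $|v|\to1$ and the integral equals $2\pi n^2$, where $n$ is the winding number at infinity. Moreover, $\nabla(\arg v-n\theta)$ is square-integrable near infinity, and $v$ is constant if $n=0$ [12].
* $U_s$ is called nondegenerate if all bounded solutions of the linearized equation are real combinations of $iU_s$, $\partial_1U_s$, and $\partial_2U_s$. This holds for $s=1$ [9] and $s=2,3$ [11].

**Theorem.** *For any $s\ge1$ and $m\ge0$, and every sufficiently large $\mu$, Eq. (1) has a smooth stationary solution $w\,e^{im\phi-i\mu t}$, with finite norm $N$ and finite energy, such that:*

*(i) In $r>0$, $w$ vanishes only within distance $C(\ln\mu)^{-1/2}$ of $x_*$, and its phase winds $s$ times around this region.*

*(ii) As $\mu\to\infty$, $N/\mu\to\iiint\sigma^{-1}$, and $|w|^2=(\mu/\sigma)[1+O(1/\mu)]$ on compact sets avoiding the axis and $x_*$.*

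*(iii) Every sequence $\mu\to\infty$ has a subsequence along which these zeros form $J$ cores of size $O(\mu^{-1/2})$, separated by distances $\gg\mu^{-1/2}$. Their charges $n_j\neq0$ obey*

$$\sum n_j=s,\qquad\sum n_j^2=s^2. \tag{5}$$

*(iv) If $U_s$ is nondegenerate, in particular if $s\le3$, the solution can be chosen with $J=1$. For suitable $x_\mu\to x_*$, the field $\sqrt{\sigma(R)/\mu}\,w(x_\mu+y/\sqrt{2\mu})$ then converges locally uniformly to $U_s(y)$, up to a constant phase.*

Relations (5) show that the tube is not a bundle of $s$ separate unit rings: if all $n_j$ are positive, then $J=1$. The same balance condition is familiar from planar vortex clusters [17].

For the steep profile, the limit radius $R=1$ differs from the variational value $1.07$, described as asymptotically exact in Ref. [3]. The bound in (i) decays only logarithmically, so it does not conflict with numerical radii at finite norms.

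We start the proof by dividing out the background. Let $\varepsilon=(2\mu)^{-1/2}$ be small, let $F=F_m$ (with $F_0\equiv1$), and set

$$k^2=\varepsilon^{-2}+\tfrac14|\nabla p|^2-\tfrac12\nabla^2p,\qquad A=kF(kr),\qquad w=(2\sigma)^{-1/2}Au .$$

At points $x=(r,z)$ of the half-plane, Eq. (2) becomes

$$Lu+V(1-|u|^2)u+Eu=0,\qquad L=\partial_r^2+\partial_z^2+b\cdot\nabla, \tag{6}$$

where $V=A^2$, $b=\nabla\ln a$, and $a=\varepsilon^2rA^2/\sigma$. With $g(\tau)=\tau F'/F$ evaluated at $\tau=kr$, and $\beta=(1+2g)/r$, we have

$$b=\beta\,\mathbf e_r-\nabla p+2(1+g)\frac{\nabla k}{k},$$

$$E=2\Big[\frac{g(1+g)}{kr}+g'\Big]k_r+\big[g(1+g)+\tau g'\big]\frac{|\nabla k|^2}{k^2}+(1+g)\frac{\nabla^2k-\nabla p\cdot\nabla k}{k}-\frac{g\,p_r}{r}.$$

Here $\nabla^2p$ and $\nabla^2k$ are 3D Laplacians. Below, $C$ and $c$ are positive constants independent of $\varepsilon$.

The assumptions on $p$ give $k\ge1/(2\varepsilon)$, $|\nabla p|\le Ck$, bounded first and second derivatives of $k$, and $|k_r|+|p_r|\le Cr$. The equation $\tau g'=m^2-g^2-\tau^2(1-F^2)$ shows that $g'$ and $\tau g'$ are bounded, along with $g$. Hence $|E|\le C$.

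Furthermore, $g$ is nonincreasing. Indeed, for $m\ge1$,

$$(\tau F^2g')'=2\tau F^2\left[F^2(1+g)-1\right],$$

so $g'<0$ at small $\tau$. At a first zero of $g'$ the bracket would be nonnegative, and it increases wherever $g'\ge0$. Then $g$ would keep increasing, contrary to $0<g\to0$.

Thus $\beta$ decreases with $r$ at fixed $k$, while $\partial_k\beta=2g'$ is bounded. Since $k$ and $\nabla p$ are Lipschitz,

$$[b(x)-b(y)]\cdot(x-y)\le C|x-y|\qquad\text{for }|x-y|\le1. \tag{7}$$

This one-sided bound will control both the axis and the far tail.

Next, we connect Eq. (6) to a problem with circular symmetry about $x_*$. Fix $\delta<\min(R,1)/8$, and let $D_\alpha$ be the open disc of radius $\alpha\delta$ centered at $x_*$. We solve Eq. (6) in discs $\Omega$, with $\partial_nu=0$ on $\partial\Omega$, along a family consisting of two stages:

* In the first stage, $\Omega=D_4$, and the coefficients $(\ln a,V,E)$ are interpolated linearly from $(-|x-x_*|^2,\varepsilon^{-2},0)$ to their true values.
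* In the second stage, the coefficients are the true ones, and $\Omega$ has the diameter $(R-4\delta)/\kappa\le r\le(R+4\delta)\kappa$, $z=0$, with $\kappa\ge1$. These discs exhaust the half-plane.

All constants below are uniform in the family. Bound (7) holds throughout it. On $D_4$, the functions $a$, $1/a$, and $\nabla a$ are bounded, and $\varepsilon^2V=1+O(\varepsilon^2)$ in $C^1$. By Eq. (3), $\delta$ can be chosen so that

$$(x-x_*)\cdot\nabla a\le-c|x-x_*|^2+C\varepsilon^2\qquad\text{on }D_4. \tag{8}$$

Let $\mathcal X$ be the real space of $C^1(\bar\Omega)$ fields with $u(r,-z)=\bar u(r,z)$. Write $\eta=1-|u|^2$, let $\Phi$ be the phase of $u$, and let $\theta$ be the polar angle about $x_*$. We call $u\in\mathcal X$ *admissible* if:

(a) $\tfrac12<|u|<\tfrac32$ and $\varepsilon|\nabla u|<c_0$ on $\bar\Omega\setminus D_1$;

(b) on $\partial D_1$, $\Phi-s\theta$ can be chosen periodic and odd in $\theta$;

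(c) $P\equiv\varepsilon^{-2}\int_{D_3}\eta^2<2\pi s^2+\pi$.

The constant $c_0\le1$ is fixed in step (III). The admissible set is open. Steps (I)-(V) show that, for small $\varepsilon$, *no solution lies on its boundary*. Accordingly, let $u$ be a solution obeying (a)-(c) with non-strict inequalities.

(I) *The phase has bounded local oscillation.* At a maximum of $|u|$ inside $D_1$, Eq. (6) gives $|u|^2\le1+C\varepsilon^2$. Hence $|u|\le3/2$ everywhere, and interior elliptic estimates give $|\nabla u|\le C/\varepsilon$.

The current $\mathbf j=\mathrm{Im}(\bar u\nabla u)$ obeys $\nabla\cdot(a\mathbf j)=0$ and is tangent to $\partial\Omega$. Therefore $a\mathbf j=(-\psi_z,\psi_r)$, with $\psi=0$ on $\partial\Omega$. Take a smooth positive function $h$ of $|u|^2$ that equals $|u|^{-2}$ for $|u|\ge1/2$. Then

$$\nabla\cdot(ha^{-1}\nabla\psi)=2(h+|u|^2h')\det\nabla u .$$

The right-hand side is $O(\varepsilon^{-2})$. It vanishes outside the set $|u|<1/2$, whose area is $O(\varepsilon^2)$ by (c). Testing with a truncation of $\psi$ gives, for every level $\psi_0$,

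$$\int_{D_4\cap\{\psi_0<\psi<\psi_0+1\}}|\nabla\psi|^2\le C. \tag{9}$$

Suppose that $|u|\ge1/2$ in a disc $B(x_0,4d)\subset D_4$, and that the range of $\psi$ on $B(x_0,2d)$ contains $I$ disjoint unit intervals. By the maximum principle, $\psi$ takes all these values on each concentric circle of radius $l\in(2d,4d)$. By the Cauchy-Schwarz inequality, the corresponding arcs contribute at least $I^2/(2\pi l)$ to $\oint|\nabla\psi|^2$. Integrating in $l$ and using Eq. (9), we get $I^2\le CI$.

Thus $I\le C$, and Eq. (9) yields $\int_{B(x_0,2d)}|\nabla\Phi|^2\le C$. Some circle with radius between $d$ and $2d$ then has $\oint|\nabla\Phi|\le C$. Since $\nabla\cdot(a|u|^2\nabla\Phi)=0$, the maximum principle gives

$$\operatorname{osc}_{B(x_0,d)}\Phi\le C, \tag{10}$$

with $C$ independent of $c_0$.

(II) *The density is controlled by the gradient.* Equation (6) implies

$$-L\eta+2V|u|^2\eta=2|\nabla u|^2-2E|u|^2. \tag{11}$$

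If $x_0\in\bar\Omega$, $d\le1$, and $|u|\ge1/2$ on $B(x_0,d)\cap\Omega$, we claim that

$$k^2|\eta|+|L\eta|\le C\Big(d^{-2}+\sup_{B(x_0,d)\cap\Omega}|\nabla u|^2\Big)\qquad\text{at }x_0. \tag{12}$$

Put $k_0=k(x_0)$ and use the barrier $H=Y(k_0r)Z(x)$. Here $Y\ge1$ is smooth and nonincreasing, equals $Y_0-\tau^2$ for $\tau\le1$, and is constant for $\tau\ge2$, while

$$Z=Z_0+3d^{-4}\left(|x-x_0|^2+M^2k_0^{-2}\right)^2,\qquad Z_0\geq0 .$$

In the first stage, $Y$ is constant on $\Omega$ and $b$ is bounded. In the second stage, $b_r=\beta+O(r)$ and $-\beta Y'\ge0$. In both, $V\ge ck_0^2$ where $k_0r\ge1$. For a large constant $Y_0$, it follows that $-LY+VY/2\ge k_0^2$.

Also, $\beta(r-r_0)\le C$ and $|b-\beta\mathbf e_r|\le Ck_0$. Therefore $|\nabla Z|\le4k_0Z/M$ and $LZ\le Ck_0^2Z/M$. For a large constant $M$, we obtain

$$-LH+VH/2\ge k_0^2Z/2 .$$

On $|x-x_0|=d$, we have $H\ge3>|\eta|$. On $\partial\Omega$, we have $\partial_nH\ge0$, because $\Omega$ is convex and its outer normal has $n_r\le0$ where $k_0r\le2$.

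Choose $k_0^2Z_0/2$ equal to the supremum of the modulus of the right-hand side of Eq. (11). Comparison gives $|\eta|\le H$. This proves the bound on $\eta$ if $k_0d\ge1$, and otherwise the bound is trivial. The bound on $L\eta$ follows from Eq. (11) and $V\le Ck^2$.

(III) *The gradient is bounded away from the cores.* Call a point *bad* if $|u|<1/2$ or $\varepsilon|\nabla u|>c_0$. All bad points lie in $D_1$. Let $d_*(x)$ be the smaller of $\delta$ and the distance from $x$ to the bad set. We claim that, for small $c_0$,

$$|\nabla u|\le C/d_*,\qquad k^2|\eta|\le C/d_*^2\qquad\text{on }\bar\Omega. \tag{13}$$

In view of Eq. (12), only the first inequality needs proof.

Inside $D_4$ we use the standard estimate [18]

$$|\nabla f(x)|\le C\left(\lambda^{-1}\operatorname{osc}f+\lambda\sup|Lf|\right), \tag{14}$$

with the oscillation and supremum taken over $B(x,\lambda)\subset D_4$.

Let $B(x_0,4d)\subset D_4$ contain no bad points, and let $x_1$ maximize $(d-|x-x_0|)|\nabla u(x)|$. Put $K=|\nabla u(x_1)|$ and $d_1=(d-|x_1-x_0|)/2$. Then $|\nabla u|\le2K$ on $B(x_1,d_1)$.

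Suppose that $Kd_1>4\Lambda$, where $\Lambda\ge1$. Equation (12) gives $|\eta|\le C\varepsilon^2K^2$ and $|L\eta|\le CK^2$ on $B(x_1,d_1/2)$. Estimate (14) with $\lambda=\varepsilon$ then gives $|\nabla\eta|\le C\varepsilon K^2\le Cc_0K$ on $B(x_1,d_1/4)$. Since

$$L\Phi=|u|^{-2}\nabla\eta\cdot\nabla\Phi ,$$

Eqs. (10) and (14), now with $\lambda=\Lambda/K$, yield

$$K\le CK\left(\Lambda^{-1}+c_0\Lambda\right). \tag{15}$$

This is impossible if $\Lambda$ is large and $c_0\le\Lambda^{-2}$. Hence $d|\nabla u(x_0)|\le2d_1K\le C$. This proves Eq. (13) on $D_3$.

For the exterior region, let $K=1+\max|\nabla u|$ over $\bar\Omega\setminus D_{5/4}$. By Eq. (12), $|\eta|\le C\varepsilon^2K^2$ and $|L\eta|\le CK^2$ outside $D_{3/2}$.

In the upper half of $\Omega\setminus D_{3/2}$, the phase is single-valued. It is constant on each segment of $z=0$, has bounded oscillation on the inner semicircle, and obeys the Neumann condition on the outer one. By the maximum principle, its total oscillation there is bounded.

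Take $f=\eta$ or $f=\Phi$, and pairs $x,y\in\bar\Omega\setminus D_2$ with $|x-y|\le\lambda\le\lambda_0$, where $\lambda_0$ is a small constant. Define $f(x)-f(y)$ along the segment joining them, and let $O_f$ bound these differences. Consider

$$f(x)-f(y)-S\Big(|x-y|-\frac{|x-y|^2}{4\lambda}\Big),\qquad S=C_1\Big(1+\frac{O_f}{\lambda}+\lambda\sup|Lf|\Big).$$

For a large constant $C_1$, this function is nonpositive when $|x-y|$ equals $0$ or $\lambda$. It is also nonpositive when either point is on $\partial D_2$, by the interior estimate.

A positive maximum cannot have a point on $\partial\Omega$. Indeed, $\partial_nf=0$ there, so moving that point inward increases the function.

At an interior maximum, $\nabla f(x)=\nabla f(y)=S'\mathbf e$, where $\mathbf e=(x-y)/|x-y|$ and $0<S'\le S$. Second variations along $(\mathbf e,-\mathbf e)$ and $(\mathbf e^\perp,\mathbf e^\perp)$, together with Eq. (7), give

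$$Lf(x)-Lf(y)\le-2S/\lambda+CS<-2\sup|Lf| ,$$

which is impossible. Therefore $|\nabla f|\le S$ on $\Omega\setminus D_2$.

For $f=\eta$ and $\lambda=\varepsilon$, this gives $|\nabla\eta|\le C(1+c_0K)$. Either $K\le\Lambda/\lambda_0$, or we may take $f=\Phi$ and $\lambda=\Lambda/K$. In the latter case we recover Eq. (15), with an additional term $C\Lambda$ on the right. Taking $\Lambda$ large and then $c_0$ small, we obtain $K\le C$. This proves Eq. (13) and fixes $c_0$.

(IV) *The potential energy is quantized.* Consider any sequence of such solutions with $\varepsilon\to0$, passing to subsequences as needed. Bad points exist, because (b) forces a zero of $u$.

If $x_j$ is bad, then $u(x_j+\varepsilon y)$ converges in $C^1_{\rm loc}$ to a solution $v_j$ of Eq. (4). By (c), $\int(1-|v_j|^2)^2$ is finite. The limit is not a constant of unit modulus, so this integral equals $2\pi n_j^2$ with $n_j\ne0$.

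Successively choosing bad points at distances $\gg\varepsilon$ from those already chosen therefore stops after $J\le s^2$ steps. All bad points then lie within $O(\varepsilon)$ of $x_1,\dots,x_J$, and $\sum n_j=s$.

By Eq. (13), points farther than $M\varepsilon$ from all $x_j$ contribute at most $CM^{-2}+C\varepsilon^2$ to $P$, for large $M$. Consequently,

$$P\to2\pi\sum n_j^2\le2\pi s^2. \tag{16}$$

The inequality follows from (c), because $\sum n_j^2$ is an integer. Equation (13) also gives $\int_{D_3}|\nabla u|\le C$ and $\int_{D_3}|\nabla u|^2\le C\ln(1/\varepsilon)$.

(V) *The cores approach $x_*$.* Let $B\subset D_3$ be a disc of radius $l$, and let $X$ be the position vector measured from its center. Multiplying Eq. (6) by $aX\cdot\nabla\bar u$ and integrating the real part gives the Pohozaev identity

$$\int_B\Big\{\tfrac12(X\cdot\nabla a)|\nabla u|^2+\tfrac14\big[2aV+X\cdot\nabla(aV)\big]\eta^2+aE\,\mathrm{Re}(\bar u\,X\cdot\nabla u)\Big\}$$

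$$=l\oint_{\partial B}a\Big(\tfrac12|\nabla u|^2-|\partial_nu|^2+\tfrac14V\eta^2\Big). \tag{17}$$

First center $B$ at $x_j$, with $\varepsilon\le l\le\sqrt\varepsilon$. The first and third terms on the left tend to zero. The second is bounded below by a positive constant, since $v_j$ is analytic and $|v_j|\not\equiv1$. Hence $\oint(|\nabla u|^2+V\eta^2)\ge c/l$. Integration in $l$ gives

$$\int_{B(x_j,\sqrt\varepsilon)}|\nabla u|^2\ge c\ln(1/\varepsilon)-C .$$

Next take $B=D_2$. All terms in Eq. (17) except the first are bounded, so Eq. (8) gives $\int_{D_2}|x-x_*|^2|\nabla u|^2\le C$. Combining the two inequalities, we find

$$|x_j-x_*|\le C\,[\ln(1/\varepsilon)]^{-1/2}. \tag{18}$$

Outside $D_1$, Eq. (13) now gives $|\nabla u|\le C$ and $|\eta|\le C\varepsilon^2$. Thus (a) is strict, and so is (c), by Eq. (16). The sequence was arbitrary, so the boundary of the admissible set contains no solutions for small $\varepsilon$. For the same reason, the bad set lies within $C[\ln(1/\varepsilon)]^{-1/2}$ of $x_*$, with one constant $C$ for all these solutions.

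To obtain Eq. (5), center $B$ at $x_*$ and take $l=[\ln(1/\varepsilon)]^{-1/4}$. At distances of order $l$ from $x_*$, Eqs. (12)-(14) give $|\nabla\eta|\le C\varepsilon/l^2$ and $|L\Phi|\le C\varepsilon/l^3$. Hence the phase, rescaled by $l$, converges in $C^1_{\rm loc}$ to a multivalued harmonic function in the punctured plane.

The limit has gradient $O(1/|y|)$, circulation $2\pi s$, and zero flux, so it equals $s\theta$ up to a constant. The right-hand side of Eq. (17) is therefore $\pi s^2a(x_*)+o(1)$. By Eqs. (8) and (16), the left-hand side is at most $\pi a(x_*)\sum n_j^2+o(1)$. Thus $\sum n_j^2\ge s^2$, and equality follows from Eq. (16).

(VI) *The degree is odd.* Solutions are fixed points in $\mathcal X$ of the compact map

$$\mathcal Ku=(1-L)^{-1}\left[u+V(1-|u|^2)u+Eu\right],$$

where the inverse is taken with the Neumann condition. Let $\mathcal U$ be the admissible set, intersected with a ball in $C^1$ large enough to contain the solutions bounded in step (I).

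Map each $\Omega$ onto the unit disc by a similarity. Steps (I)-(V) show that the Leray-Schauder degree of $1-\mathcal K$ on $\mathcal U$ is constant along the family. We compute it at the circularly symmetric end.

There, $\mathcal K$ commutes with the rotations $(T_\alpha u)(l,\theta)=e^{-is\alpha}u(l,\theta+\alpha)$, where now $l=|x-x_*|$. Let $\mathcal X_n\subset\mathcal X$ be the subspace fixed by $T_{2\pi/2^n}$, so that $\mathcal X_0=\mathcal X$. The map $T_{\pi/2^n}$ is an involution of $\mathcal X_n$. It preserves $\mathcal U\cap\mathcal X_n$, and its fixed subspace is $\mathcal X_{n+1}$.

The degree of a map commuting with an involution is congruent, modulo 2, to the degree of its restriction to the fixed subspace [19]. (After an equivariant finite-dimensional approximation with regular zeros, the zeros outside that subspace come in pairs.) Hence the degrees on all $\mathcal X_n$ have the same parity.

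Let $\Pi$ denote averaging over all $T_\alpha$. Since $\mathcal K(\mathcal U)$ is precompact, $\mathcal K-\Pi\mathcal K$ tends to zero uniformly on $\mathcal U\cap\mathcal X_n$ as $n\to\infty$. For large $n$, the degree therefore equals that on the space of fields $u=f(l)e^{is\theta}$ with real $f$. These satisfy

$$-f''-(l^{-1}-2l)f'+s^2l^{-2}f=\varepsilon^{-2}(1-f^2)f,\qquad f'(4\delta)=0. \tag{19}$$

An admissible solution of Eq. (19) is positive for $l>0$. Indeed, $f(\delta)>0$ by (b). A zero at $l_0>0$ would give a whole circle of bad points, so $l_0=O(\varepsilon)$ by step (IV). Sturm comparison gives $l_0\ge c\varepsilon$. Rescaling would then produce a radial profile that tends to $\pm1$ and has a positive zero, contrary to the uniqueness of $F_s$.

Conversely, let $M=2(s+1)^2$ and

$$f_-=\exp\Big[-\frac{sM\varepsilon^2l^2}{(4\delta)^4}\Big]\Big(\frac{l^2}{l^2+M\varepsilon^2}\Big)^{s/2}.$$

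For $f=f_-$ and small $\varepsilon$, the left-hand side of Eq. (19) is at most $(2s^2+4s+1)f_-/(l^2+M\varepsilon^2)$. The right-hand side is at least $Mf_-/(l^2+M\varepsilon^2)$, and $f_-'(4\delta)<0$. Thus $f_-$ is a subsolution, while 1 is a supersolution.

There is therefore a positive solution, unique by the usual argument for logistic equations [20], with

$$0\le1-f\le C\varepsilon^2/(l^2+\varepsilon^2).$$

This bound and Eq. (19) imply (a). They also imply $f(\varepsilon\tau)\to F_s(\tau)$ and, by dominated convergence, $P\to2\pi s^2$. So this solution is admissible.

Its linearization is positive definite, since it exceeds by $2\varepsilon^{-2}f^2$ an operator with the positive null vector $f$. The radial degree is thus $\pm1$. The degree on $\mathcal U$ is odd, and *every member of the family has an admissible solution*.

Now fix $\varepsilon$ and let $\kappa\to\infty$. By elliptic estimates, a subsequence converges in $C^2_{\rm loc}$ to a solution $u$ of Eq. (6) in the whole half-plane. It satisfies $|u|\le3/2$ everywhere and $|u|\ge1/2$ outside $D_1$.

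The field $Q=(2\sigma)^{-1/2}Au\,e^{im\phi}$ is locally bounded and solves the stationary GPE off the axis. A line has zero capacity, so $Q$ is a smooth solution in $\mathbb R^3$.

Integration by parts with a cutoff gives $\iiint|\nabla p|^2e^{-p}\le C\iiint e^{-p}$. Since $|Q|^2/\mu\le C(1+|\nabla p|^2)/\sigma$, the norm is finite. Testing the GPE with cutoff multiples of $\bar Q$ then gives $\iiint(\frac12|\nabla Q|^2+\sigma|Q|^4)=\mu N$, so the energy is finite too.

Steps (III)-(V) are uniform in $\kappa$, and hence apply to solutions arbitrarily close to this limit. They yield (i), (iii), and the local estimate in (ii). The limit of $N/\mu$ follows by dominated convergence.

It remains to prove (iv). We first show that a nondegenerate $U_s$ is isolated in the following sense. There is $\gamma>0$ such that every solution of Eq. (4) with

$$|v|\le\tfrac32,\qquad\int(1-|v|^2)^2\le2\pi s^2,\qquad\max_{|y|\le1}|v-U_s|\le\gamma$$

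coincides with $U_s$ up to a translation and a constant phase.

Otherwise, there is a sequence of counterexamples $v_n$ converging to $U_s$ on the unit disc. By compactness and analyticity, it converges in $C^2_{\rm loc}$. After small translations and phase shifts, $v_n-U_s$ is orthogonal on the unit disc to the three symmetry modes.

The potential energy of $U_s$ already equals $2\pi s^2$. Hence that of $v_n$ in $|y|>M$ is uniformly small for large $M$ and $n$. By compactness of translates, $1-|v_n|$ and $\nabla v_n$ are uniformly small there as well.

In this region write $v_n=(F_s+\zeta)e^{i(s\theta+\omega)}$. Then

$$\nabla\cdot\left[(F_s+\zeta)^2\nabla\omega\right]=-s\nabla\cdot\left[\zeta(2F_s+\zeta)\nabla\theta\right],$$

$$-\nabla^2\zeta+W\zeta=-(F_s+\zeta)(2s\nabla\theta+\nabla\omega)\cdot\nabla\omega, \tag{20}$$

where $W=|v_n|^2+|v_n|F_s+F_s^2-1+s^2/|y|^2\ge1$.

Let $\gamma_n=\max_{|y|\le3M}|v_n-U_s|>0$. Test Eqs. (20) with $\chi^2\omega$ and $\chi^2\zeta$, where $\chi$ vanishes for $|y|\le M$ and equals 1 for $|y|\ge2M$. This is legitimate because $\zeta$ and $\nabla\omega$ are square-integrable. The coupling terms are absorbed, as $\nabla\theta$ and $\nabla\omega$ are small. We obtain

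$$\int_{|y|>2M}\left(|\nabla\omega|^2+|\nabla\zeta|^2+\zeta^2\right)\le C\gamma_n^2 .$$

Consequently, a subsequence of $(v_n-U_s)/\gamma_n$ converges locally uniformly to a nonzero solution of the linearized equation. This solution is orthogonal to the symmetry modes. Its components $\zeta,\omega$ obey the linearized Eqs. (20), and the above integral is finite for them.

Local elliptic estimates show that $\zeta$ is bounded. The angular mean $\langle\omega\rangle$ satisfies $\tau F_s^2\langle\omega\rangle'=\mathrm{const}$, and the constant vanishes because $\nabla\omega$ is square-integrable. The Poincaré inequality and local estimates on dyadic annuli then bound $\omega-\langle\omega\rangle$. The limit is thus bounded, which contradicts nondegeneracy and proves the isolation.

Now add to (a)-(c) the rotation-invariant condition

$$\Gamma(u)\equiv\min_{\xi\in\bar D_1,\ \alpha\in\mathbb R}\ \max_{|y|\le1}\left|u(\xi+\varepsilon y)-e^{i\alpha}U_s(y)\right|<\gamma .$$

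Take a sequence of solutions with $\Gamma\le\gamma$, and rescale it about the minimizing points $\xi$. By Eq. (16) and the isolation, the limit is $U_s$ up to symmetries. This core uses the whole of $\sum n_j^2=s^2$. Hence $J=1$ and $\Gamma\to0$.

The new condition is therefore never saturated for small $\varepsilon$, and it holds for the positive radial solution. Step (VI) and the limit $\kappa\to\infty$ apply unchanged. This completes the proof of the theorem.

In summary, the isotropic single-component GPE with a growing repulsive nonlinearity supports Hopfions with every twist $s$ and every vorticity $m$. This includes the two profiles for which $s=1$ was thought to be the only possibility. The limit radius of the vortex tube is given exactly by Eq. (3), and is independent of both winding numbers.

The result concerns existence at large $\mu$, with no explicit threshold, and leaves two questions open. The first is the dynamical stability of the modes with $s\ge2$; the simulations of Ref. [6] suggest that they split. The second is whether a single core can always be selected for $s\ge4$, where the present argument also allows a tight cluster of opposite charges obeying Eq. (5).
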